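\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A short proof of the $L^2$ decay for the FENE dumbbell model of polymeric flows near equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule

\begin{abstract}
This paper concerns the decay of strong solutions of the finite extensible nonlinear elastic (FENE) dumbbell model with the general drag term in $\R^d$, $d\geq2$. Z. Luo, W. Luo and Z. Yin \cite{LLY} proved that, for small integrable data, the velocity decays in $L^2$ like $(1+t)^{-\frac d4}$ and the perturbation of the distribution function like $(1+t)^{-\frac d4-\frac12}$. We give a short proof of both estimates. It is the same in every dimension, has no bootstrap, and never differentiates the system. Smallness is used only to guarantee a global solution with $\nabla u\in L^2(\R^+;L^\infty)$.
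\end{abstract}

\tableofcontents

\section{Introduction}
We consider the FENE dumbbell model \cite{Bird,Doi} in $\R^d$, $d\geq 2$, with the physical constants normalized as in \cite{LLY}:
\begin{align}\label{fene}
\left\{
\begin{array}{l}
u_t+u\cdot\nabla u-\Delta u+\nabla P=\dv\tau,\qquad \dv u=0,\\[1ex]
\psi_t+u\cdot\nabla\psi=\dv_R\big[-\nabla u\,R\,\psi+\nabla_R\psi+\psi\nabla_R\mathcal U\big],\\[1ex]
\tau_{ij}=\int_BR_i\,\partial_{R_j}\mathcal U\,\psi\,dR,\\[1ex]
(u,\psi)|_{t=0}=(u_0,\psi_0).
\end{array}
\right.
\end{align}
The unknowns are the velocity $u(t,x)$, the pressure $P(t,x)$ and the distribution function $\psi(t,x,R)$ of the polymers, whose elongation $R$ ranges over the unit ball $B\subset\R^d$. The spring potential is $\mathcal U(R)=-k\log(1-|R|^2)$ with $k>0$, and $(\nabla u)_{ij}=\partial_ju_i$. The flux in square brackets has zero normal component on $\partial B$. Replacing $\nabla u$ in this flux by its antisymmetric part gives the co-rotation model.

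The equilibrium is $u=0$, $\psi=\psi_\infty$, where
$$\psi_\infty(R)=\frac{(1-|R|^2)^k}{\int_B(1-|R|^2)^kdR}.$$
Put $\tilde\psi=\psi-\psi_\infty=\psi_\infty g$. After a constant matrix is dropped from $\tau$, the system becomes
\begin{align}\label{sys}
\left\{
\begin{array}{l}
u_t+u\cdot\nabla u-\Delta u+\nabla P=\dv\tau,\qquad \dv u=0,\\[1ex]
\psi_\infty\big(g_t+\dv(ug)\big)=\dv_R\big[\psi_\infty\big(\nabla_Rg-(1+g)\nabla u\,R\big)\big],\\[1ex]
\tau_{ij}=\int_BR_i\,\partial_{R_j}\mathcal U\,g\,\psi_\infty\,dR,
\end{array}
\right.
\end{align}
again with no flux through $\partial B$.

Local solutions of dumbbell models were constructed, under various restrictions on the potential, by M. Renardy \cite{Renardy}, by B. Jourdain, T. Leli\`evre and C. Le Bris \cite{JLL}, and by H. Zhang and P. Zhang \cite{ZZ}. N. Masmoudi treated all $k>0$. He obtained global strong solutions near equilibrium in \cite{M08} and global weak solutions in \cite{M13}.

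The $L^2$ decay for the co-rotation model was studied by M. Schonbek \cite{S09}, and the rate $(1+t)^{-\frac d4}$ was reached in that case by W. Luo and Z. Yin \cite{LY1,LY2}. For the general drag term, the theorem that we reprove is due to Z. Luo, W. Luo and Z. Yin \cite{LLY}. Following L. He and P. Zhang \cite{HZ}, they use the fact that the stress cancels from the energy balance at each frequency. They then apply the Fourier splitting method \cite{S85} and improve a preliminary rate by iteration. The cases $d\geq4$, $d=3$ and $d=2$ are handled separately, and the last one needs an absorption argument based on smallness. To get the faster rate for $\tilde\psi$, they differentiate the system, prove an $\dot H^1$ energy inequality, and apply Fourier splitting once more. Later work on related systems also relies on Fourier splitting; see \cite{YY} for the Euler--FENE model and \cite{HNNP} for the Oldroyd-B model.

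We keep the cancellation of the stress and replace the rest of the argument by two observations. Let $E$ be the $L^2$ energy and $D$ its dissipation, which is integrable in time.

First, the Fourier transform of the solution is controlled on $|\xi|\leq1$ by $M(t)=1+\int_0^tE^2$. For every $d\geq2$, Nash's inequality then gives
$$M'=E^2\leq CMD.$$
Thus $M$ is bounded before any decay is known, and the same Nash inequality yields the final rate for $u$ at once.

Second, the rate for $\tilde\psi$ does not require the decay of $\|\nabla u\|_{L^2}$. It is enough to control the part $L$ of the $\dot H^1$ energy carried by $|\xi|\leq1$. The estimate already used for $M$ shows that $L'\leq CED$. Since also $L\leq CD$, an average in time gives $L$ one more power of $t^{-1}$ than $E$. This gain passes to $\tilde\psi$ when the low frequencies of $u$ are subtracted from the $L^2$ energy inequality.

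The tools behind these observations are known. The frequency cut in the first one is that of J. Nash \cite{Nash}. The scheme of propagating a low-frequency norm and then closing a differential inequality by interpolation is that of Y. Guo and Y. Wang \cite{GW}; Z. Xin and J. Xu \cite{XX} carried it out with Gronwall's lemma and no smallness of that norm. Gaining a factor $t^{-1}$ for an almost monotone integrable quantity is a classical device for parabolic equations. Damped energy inequalities with a low-frequency source are familiar from compressible flows, see for instance \cite{WW}. Our contribution is to combine these tools so that both rates follow from the $L^2$ energy balance alone.

Section 2 fixes the notation, proves one lemma in the variable $R$ and states the theorem. Section 3 contains the proof of the theorem.

\section{Preliminaries and main results}
Let $d\mu=\psi_\infty dR$, which is a probability measure on $B$. For scalar or vector functions of $R$ we write
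$$\langle h_1,h_2\rangle=\int_Bh_1\cdot\overline{h_2}\,d\mu,\qquad |h|_\mu=\langle h,h\rangle^{\frac12},$$
and we set $V=\{h\in H^1_{loc}(B):|h|_\mu+|\nabla_Rh|_\mu<\infty\}$. The symbol $\|\cdot\|$ is the norm of $L^2(dx)$ or of $L^2(dx\,d\mu)$. In terms of $g=\tilde\psi/\psi_\infty$, the norms used in \cite{LLY} are
$$\|\tilde\psi\|_{\mathcal L^2}=|g|_\mu,\qquad
\|\tilde\psi\|_{L^2(\mathcal L^2)}=\|g\|,\qquad
\|\tilde\psi\|_{\mathcal L^2(L^1)}=\Big(\int_B\|g(\cdot,R)\|_{L^1}^2\,d\mu\Big)^{\frac12}.$$
For matrices, $A:A'=\sum_{i,j} A_{ij}A'_{ij}$ and $|A|^2=A:\overline A$. Derivatives without a subscript act on $x$. We denote by $\hat f$ the unitary Fourier transform in $x$, so that $|\hat f(\xi)|\leq\|f\|_{L^1}$.

The Poincar\'e inequality and the bound on the stress in the next lemma are known \cite{M08}, and so is the integration by parts formula (see e.g. \cite{BS}). We include elementary proofs.

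\begin{lemm}\label{lemR}
Let $h\in V$ with $\int_Bh\,d\mu=0$. Then
\begin{align}\label{poin}
|h|_\mu\leq C|\nabla_Rh|_\mu
\end{align}
with $C=C(d,k)$. Moreover, the integrals $T_{ij}=\int_BR_i\,\partial_{R_j}\mathcal U\,h\,d\mu$ converge absolutely, and
\begin{align}\label{stress}
\langle AR,\nabla_Rh\rangle=A:\overline T\quad\text{for all }A\in\mathbb C^{d\times d},\qquad |T|\leq|\nabla_Rh|_\mu .
\end{align}
\end{lemm}
\begin{proof}
For $R,R'\in B$ and $\theta\in[0,1]$ let $R_\theta=(1-\theta)R+\theta R'$. Since $\psi_\infty$ is radially decreasing and $|R_\theta|\leq\max(|R|,|R'|)$, we have $\psi_\infty(R)\psi_\infty(R')\leq\psi_\infty(0)\psi_\infty(R_\theta)$. Integrating $\nabla_R h$ along segments, we get
$$2|h|_\mu^2=\iint|h(R)-h(R')|^2d\mu(R)d\mu(R')\leq4\psi_\infty(0)\int_0^1\!\!\iint\big(\psi_\infty|\nabla_Rh|^2\big)(R_\theta)\,dR\,dR'd\theta .$$
Take $R_\theta$ as a new variable, in place of $R$ if $\theta\leq\frac12$ and in place of $R'$ otherwise. The Jacobian is at least $2^{-d}$, so the triple integral is at most $2^d|B|\,|\nabla_Rh|_\mu^2$. This proves \eqref{poin}.

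For $\eta>0$ the function $(\psi_\infty-\eta)_+$ is Lipschitz and compactly supported in $B$. As $\nabla_R\psi_\infty=-\psi_\infty\nabla_R\mathcal U$, every $f\in V$ satisfies
$$\int_{\{\psi_\infty>\eta\}}R_i\,\partial_{R_j}\mathcal U\,f\,d\mu=\int_B(\delta_{ij}f+R_i\partial_{R_j}f)(\psi_\infty-\eta)_+\,dR .$$
Choose $f=|h|$, take the trace and let $\eta\to0$. Since $R\cdot\nabla_R\mathcal U=|R||\nabla_R\mathcal U|$, monotone convergence shows that $T_{ij}$ converges absolutely. The choice $f=h$ then gives $T_{ij}=\int_BR_i\partial_{R_j}h\,d\mu$. The matrix $T$ is symmetric because $\mathcal U$ is radial, so the identity in \eqref{stress} follows. Taking $A=T$ gives the bound.
\end{proof}

Fix $s>1+\frac d2$. By a \emph{global strong solution} we mean a solution of \eqref{sys} with
$$u\in C(\R^+;H^s)\cap L^2_{loc}(\R^+;H^{s+1}),\qquad g\in C(\R^+;H^s(L^2(\mu)))\cap L^2_{loc}(\R^+;H^s(V)),$$
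and $\int_Bg\,d\mu=0$, where $\R^+=[0,\infty)$. As usual, the equation for $g$ and its boundary condition are understood in the variational sense:
\begin{align}\label{weak}
\partial_t\langle g,h\rangle+\langle\dv(ug),h\rangle+\langle\nabla_Rg,\nabla_Rh\rangle=\langle(1+g)\nabla u\,R,\nabla_Rh\rangle\qquad\text{for all }h\in V.
\end{align}
The solutions studied in \cite{LLY} are those given by Masmoudi's existence theorem. We recall the part of it that matters here (compare \cite[Theorem 2.4]{LLY}).

\begin{theo}[\cite{M08}]\label{exist}
Let $d\geq2$ and $s>1+\frac d2$. There is $\varepsilon_0>0$ with the following property. If $\dv u_0=0$, $\int_B\tilde\psi_0\,dR=0$ for a.e. $x$, and
$$\|u_0\|_{H^s}^2+\|\tilde\psi_0\|^2_{H^s(\mathcal L^2)}\leq\varepsilon_0,$$
then \eqref{sys} has a unique global strong solution with these data, and $\nabla u\in L^2(\R^+;H^s)$.
\end{theo}

Since $H^s\subset L^\infty$, these solutions satisfy
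\begin{align}\label{hyp}
\int_0^\infty\|\nabla u\|_{L^\infty}^2\,dt<\infty .
\end{align}
The following statement therefore contains the main theorem of \cite{LLY} (Theorem 2.5 there).

\begin{theo}\label{main}
Let $d\geq2$ and $s>1+\frac d2$. Consider a global strong solution of \eqref{sys} satisfying \eqref{hyp}, for example any solution given by Theorem \ref{exist}. If $u_0\in L^1$ and $\tilde\psi_0\in\mathcal L^2(L^1)$, then for all $t\geq0$
\begin{align}
\|u(t)\|_{L^2}&\leq C(1+t)^{-\frac d4},\label{rate1}\\
\|\tilde\psi(t)\|_{L^2(\mathcal L^2)}&\leq C(1+t)^{-\frac d4-\frac12}.\label{rate2}
\end{align}
\end{theo}

\begin{rema}
Here and below, the positive constants $C$ and $c$ depend only on $d$, $k$, the integral in \eqref{hyp}, and the norms of $u_0$ in $L^1\cap L^2$ and of $\tilde\psi_0$ in $\mathcal L^2(L^1)\cap L^2(\mathcal L^2)$. None of these has to be small. The proof in \cite{LLY} also yields, beyond its main theorem, the decay of first derivatives and of some $L^p$ norms. Our argument bypasses those estimates and does not reprove them.
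\end{rema}

\section{The $L^2$ decay rate}
Throughout this section the assumptions of Theorem \ref{main} are in force. We set
$$E=\|u\|^2+\|g\|^2,\qquad D=\|\nabla u\|^2+\|\nabla_Rg\|^2,\qquad w(t,\xi)=|\hat u|^2+|\hat g|_\mu^2,$$
$$a(t)=\|\nabla u(t)\|_{L^\infty}^2,\qquad\Phi(t)=\exp\Big(\int_t^\infty a\,dt'\Big).$$
Then $\|g\|^2\leq CD$ by \eqref{poin}, and $1\leq\Phi\leq C$ by \eqref{hyp}.

We begin with the energy balance, both in total and at a single frequency. Differential inequalities are meant for a.e. $t$.

\begin{lemm}\label{lemE}
We have
\begin{align}\label{energy}
E'+D\leq a\|g\|^2,
\end{align}
and, for a.e. $\xi$ with $|\xi|\leq1$,
\begin{align}
\partial_tw&\leq\min\{E^2,\,|\xi|^{-2}ED\}+CED,\label{mode}\\
-\partial_t|\hat u|^2&\leq2|\xi||\hat u|\big(|\xi||\hat u|+|\nabla_R\hat g|_\mu+E\big).\label{loss}
\end{align}
\end{lemm}
\begin{proof}
By \eqref{weak} we have $g_t\in L^2_{loc}(\R^+;L^2(V'))$. By Plancherel's and Fubini's theorems, $\hat g(\cdot,\xi)\in L^2_{loc}(\R^+;V)\cap H^1_{loc}(\R^+;V')$ for a.e. $\xi$. The chain rule in a Hilbert triple \cite[Chapter III, Lemma 1.2]{Temam} therefore allows us to test \eqref{weak} with $g$ and its Fourier transform with $\hat g$, and the squared norms are locally absolutely continuous in $t$. The same holds for $u$, since $u_t\in L^2_{loc}(\R^+;L^2)$.

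Test the two equations with $u$ and $g$ and integrate in $x$. The transport and pressure terms vanish because $\dv u=0$. The coupling terms $-\int\nabla u:\tau\,dx$ and $\int\langle\nabla u\,R,\nabla_Rg\rangle dx$ cancel by \eqref{stress}. Hence
$$\tfrac12E'+D=\int_{\R^d}\langle g\nabla u\,R,\nabla_Rg\rangle\,dx\leq\tfrac12a\|g\|^2+\tfrac12D,$$
which is \eqref{energy}.

Let $N=\widehat{u\cdot\nabla u}$. The same computation at a fixed frequency, with $\xi\cdot\hat u=0$ and with \eqref{stress} applied to $h=\hat g$, gives
\begin{align}
\tfrac12\partial_t|\hat u|^2+|\xi|^2|\hat u|^2&=-\re\big(\widehat{\nabla u}:\overline{\hat\tau}\big)-\re\big(N\cdot\overline{\hat u}\big),\label{uhat}\\
\tfrac12\partial_t|\hat g|_\mu^2+|\nabla_R\hat g|_\mu^2&=\re\big(\widehat{\nabla u}:\overline{\hat\tau}\big)+\re\langle\widehat{g\nabla u}\,R,\nabla_R\hat g\rangle-\re\langle i\xi\cdot\widehat{ug},\hat g\rangle.\label{ghat}
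\end{align}
We bound the transform of each product by the $L^2_x$ norms of its two factors. Since $u\cdot\nabla u=\dv(u\otimes u)$, this gives
\begin{align}\label{prod}
|N|^2\leq\min\{|\xi|^2E^2,\,ED\},\qquad
|\widehat{g\nabla u}|_\mu^2+|\widehat{ug}|_\mu^2\leq\|g\|^2\|\nabla u\|^2+\|u\|^2\|g\|^2\leq CED .
\end{align}
For $|\xi|\leq1$, by \eqref{prod} and \eqref{poin}, the last two terms of \eqref{ghat} add up to at most
$$C(ED)^{\frac12}|\nabla_R\hat g|_\mu\leq|\nabla_R\hat g|_\mu^2+CED.$$
The last term of \eqref{uhat} is at most $|\xi|^2|\hat u|^2+\frac14|\xi|^{-2}|N|^2$. When \eqref{uhat} and \eqref{ghat} are added, the stress cancels and we obtain \eqref{mode}. Finally, \eqref{loss} follows from \eqref{uhat}, because $|\widehat{\nabla u}|=|\xi||\hat u|$, $|\hat\tau|\leq|\nabla_R\hat g|_\mu$ and $|N|\leq|\xi|E$.
\end{proof}

Multiplying \eqref{energy} by $\Phi$ and then integrating, we find
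\begin{align}\label{tail}
(\Phi E)'+D\leq0,\qquad\sup_{t'\geq t}E(t')+\int_t^\infty D\,dt'\leq CE(t)\quad\text{for all }t\geq0.
\end{align}
The equations will not be used again. We first prove the decay of the energy.

\begin{prop}\label{pro1}
For all $t\geq0$ we have $E(t)\leq C(1+t)^{-\frac d2}$.
\end{prop}
\begin{proof}
Let $M(t)=1+\int_0^tE^2dt'$. We have $w(0,\xi)\leq\|u_0\|_{L^1}^2+\|\tilde\psi_0\|_{\mathcal L^2(L^1)}^2$, and $\int_0^\infty ED\,dt\leq C$ by \eqref{tail}. Integrating \eqref{mode} in time thus gives $w(t,\xi)\leq CM(t)$ for a.e. $|\xi|\leq1$. Consequently there is a constant $K$ such that, for every $0<r\leq1$,
$$E\leq\int_{|\xi|\leq r}w\,d\xi+r^{-2}\|\nabla u\|^2+\|g\|^2\leq K\big(r^dM+r^{-2}D\big).$$
Enlarge $K$ so that $K\geq\sup_t E$. At a time when $E>0$, choose $r$ so that $Kr^dM=\frac12E$. Then $r\leq1$, and we obtain the Nash inequality
\begin{align}\label{nash}
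r^2E\leq2KD,\qquad r=\Big(\frac{E}{2KM}\Big)^{\frac1d},
\end{align}
which is trivially true when $E=0$ as well. Since $d\geq2$, we have $r^d\leq r^2$, and so
$$M'=E^2=2KM\,r^dE\leq2KM\,r^2E\leq4K^2MD .$$
By Gronwall's lemma and \eqref{tail}, $M\leq\exp\big(4K^2\int_0^\infty D\,dt\big)\leq C$.

With $M$ bounded, \eqref{nash} reads $D\geq cE^{1+\frac2d}$. By \eqref{tail}, the nonincreasing function $Y=\Phi E$ then satisfies $Y'\leq-cY^{1+\frac2d}$. Hence $(Y^{-\frac2d})'\geq\frac{2c}d$ as long as $Y>0$, and $E\leq Y\leq C(1+t)^{-\frac d2}$.
\end{proof}

We now turn to the faster decay of the distribution function.

\begin{prop}\label{pro2}
For all $t\geq0$ we have $\|g(t)\|^2\leq C(1+t)^{-\frac d2-1}$.
\end{prop}
\begin{proof}
Define
$$L=\int_{|\xi|\leq1}|\xi|^2w\,d\xi,\qquad H=E-\int_{|\xi|\leq1}|\hat u|^2d\xi=\|g\|^2+\int_{|\xi|>1}|\hat u|^2d\xi .$$
Since $\|g\|^2\leq CD$, we have $L+H\leq CD$.

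By \eqref{mode}, $L'\leq CED$. Together with \eqref{tail}, this shows that for a.e. $t'\in[\frac t2,t]$
$$L(t)\leq L(t')+C\int_{t/2}^tED\,dt''\leq CD(t')+CE(t/2)^2 .$$
Averaging over $t'$ and using \eqref{tail} again, we get $L(t)\leq Ct^{-1}E(t/2)+CE(t/2)^2$. We use this for $t\geq1$, and $L\leq E$ for $t\leq1$. As $d\geq\frac d2+1$, Proposition \ref{pro1} gives
\begin{align}\label{low}
L+E^2\leq C(1+t)^{-\frac d2-1}.
\end{align}

Next, integrate \eqref{loss} over $|\xi|\leq1$ and add the result to \eqref{energy}. By the Cauchy--Schwarz inequality,
$$H'+D\leq a\|g\|^2+CL^{\frac12}\big(D^{\frac12}+E\big)\leq aH+\tfrac12D+C(L+E^2).$$
Using $H\leq CD$ and \eqref{low}, and multiplying by $\Phi$, we arrive at
$$(\Phi H)'+c\,\Phi H\leq C(1+t)^{-\frac d2-1}.$$
Therefore
$$\|g(t)\|^2\leq H(t)\leq Ce^{-ct}+C\int_0^te^{-c(t-t')}(1+t')^{-\frac d2-1}dt'\leq C(1+t)^{-\frac d2-1},$$
where the last step follows from $1+t\leq(1+t')(1+t-t')$.
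\end{proof}

Since $\|u\|_{L^2}^2\leq E$ and $\|\tilde\psi\|_{L^2(\mathcal L^2)}=\|g\|$, Propositions \ref{pro1} and \ref{pro2} give \eqref{rate1} and \eqref{rate2}. Theorem \ref{main} is proved.

\phantomsection
\addcontentsline{toc}{section}{\refname}
\end{document}
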